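\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\title[Decoding Rauzy Induction at Infinity]{Decoding Rauzy Induction at Infinity: A Torelli Theorem for Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Veech and Fickenscher showed that the permutation of an interval exchange can be read from its Rauzy matrices. We prove that almost every interval exchange of genus at least two is determined, up to induction, by much less: the first two steps of its Zorich flag, given in an unknown integral basis. The same holds for almost every measured foliation on a closed surface of genus at least three. We also show that the flag in absolute homology suffices exactly when there is one singularity. In every other stratum component two distinct Rauzy loops have the same symplectic matrix, and a typical exchange shares this flag with continuum many inequivalent exchanges.
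\end{abstract}

\maketitle

\section{Introduction}

Let $T=(\pi,\lambda)$ be an exchange of $n$ intervals (an $n$-IET) with permutation $\pi$ and length vector $\lambda$. For almost every $\lambda$, Rauzy induction \cite{Rauzy} produces an infinite sequence of visitation matrices
$$
A_1,A_2,A_3,\dots
$$
Bufetov asked whether these determine $\pi$. Veech \cite{Veech10} proved that they do. Fickenscher showed that products of consecutive blocks are enough \cite{Fick17}, and then gave an algorithm which finds $\pi$ from finitely many Rauzy or Zorich matrices \cite{Fick22}.

These results need exact matrices, written in the basis of subintervals. That data depends on the choice of a transversal to the foliation which suspends $T$. Call two exchanges \emph{equivalent} if their suspensions are homeomorphic as measured foliations, up to scale. Equivalent minimal exchanges have first return maps that agree up to an affine change of variable and inversion. What survives equivalence is the asymptotic direction of the products $B_k=A_1\cdots A_k$, taken modulo $\GL(n,\ZZ)$. For $n=2$ this is the line $\RR\lambda$, and it is a complete invariant by Serret's theorem on continued fractions.

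In genus $g\geq 2$ the vector $\lambda$ classifies foliations only locally \cite{Katok}. However, the asymptotic direction is now a flag
$$
\RR\lambda=V_1(T)\subset V_2(T)\subset\dots\subset V_g(T)\subset\RR^n,
$$
discovered by Zorich \cite{Zorich97,Zorich99} and shown to be complete by Forni \cite{Forni} and Avila--Viana \cite{AV}. Its second step has a simple meaning. Count the visits of an orbit of length $N$ to each subinterval. The resulting vector strays from $V_1$ by a power of $N$, and $V_2$ is the plane from which it strays by a smaller power.

\begin{ques}\label{Q1}
Does the flag, known only up to an element of $\GL(n,\ZZ)$, determine $T$ up to equivalence?
\end{ques}

The space $\RR^n$ is the cohomology of the suspension relative to its singularities. The Kontsevich--Zorich cocycle and Zorich's flag are usually considered in absolute (co)homology, where the Rauzy matrices become symplectic.

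\begin{ques}\label{Q2}
Does the absolute flag determine $T$? Does a sequence of products of the symplectic matrices, as in Bufetov's general question?
\end{ques}

We answer both questions for almost every exchange. Throughout, permutations are \emph{nondegenerate}: they are irreducible, and their suspensions have genus at least two and no removable singularities.

\begin{main}\label{MAIN1}
For every $\pi$ and almost every $\lambda$, the exchange $T=(\pi,\lambda)$ has the following property. An arbitrary $n$-IET $T'=(\pi',\lambda')$ is equivalent to $T$ if and only if there is $M\in\GL(n,\ZZ)$ with
$$
M\lambda\in\RR\lambda'\quad\mbox{and}\quad MV_2(T)=V_2(T').
$$
\end{main}

So the letter frequencies and the direction of the leading error term determine the exchange. No Rauzy matrix is given, and neither is the genus, the stratum or the intersection form. This result is Corollary \ref{COR_IET} below. The same proof applies to Thurston almost every measured foliation in genus at least three (Corollary \ref{COR_MF}).

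Our second result says exactly when relative cohomology is needed.

\begin{main}\label{MAIN2}
If the suspension of $\pi$ has one singularity, then distinct Rauzy loops at $\pi$ have distinct symplectic matrices, and the absolute flag determines almost every $(\pi,\lambda)$ up to equivalence among exchanges with one singularity.

If it has two or more singularities, then two distinct loops at $\pi$ have the same symplectic matrix, and almost every $(\pi,\lambda)$ shares its absolute flag with continuum many pairwise inequivalent exchanges with permutation $\pi$.
\end{main}

The second half is made precise in Theorem \ref{THM_SHARP}. It also gives a negative answer to the symplectic form of Bufetov's general question, and it yields exponentially many pseudo-Anosov maps with the same action on homology (Corollary \ref{COR_PA}).

Kontsevich \cite{Kontsevich} compared the stable and unstable Lagrangians of the cocycle with a Hodge decomposition; see also the problem list \cite{HMSZ}. Main Theorem \ref{MAIN1} is a Torelli theorem in this spirit, and we reduce it to the classical one. We first place two exchanges with the same $V_1$ on horocycles with the same periods, using work of Minsky and Weiss \cite{MW}. We then renormalize, in the manner of Mostow and Ratner, to show that agreement of $V_2$ forces agreement of the stable Lagrangians. These Lagrangians are boundary values of period matrices, so the Jacobians agree. Radial limits of the period map and the F.\ and M.\ Riesz theorem were used earlier by Miyachi \cite{Miyachi24,Miyachi26} to study the Torelli group. The construction behind Main Theorem \ref{MAIN2} was suggested by McMullen's description of isoperiodic leaves in genus two \cite{McMullen}.

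\subsection{Outline of Paper}

Section \ref{SEC_DEF} fixes notation and states the known results that we use. Section \ref{SEC_MAIN} proves Main Theorem \ref{MAIN1}, first for surfaces and then for exchanges and foliations. Section \ref{SEC_SHARP} proves Main Theorem \ref{MAIN2}. There we find a surface on which moving the singularities horizontally has the same effect as moving them vertically, and we turn it into a relation between Rauzy loops.

\section{Definitions}\label{SEC_DEF}

A translation surface $X$ is given by a holomorphic form $\omega$ on a closed surface $S$, with set of zeros $\Sigma$. We write its \emph{periods} as
$$
[\omega]=\lambda+i\tau\in H^1(S,\Sigma;\CC).
$$
The map to absolute cohomology is $p$ and the intersection form is $\langle\cdot,\cdot\rangle$. The surface with form $-\omega$ is $-X$. We identify cohomology groups along $\SL(2,\RR)$-orbits and along paths of surfaces, and we put
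$$
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad\mbox{so that}\quad h_sg_t=g_th_{e^{-2t}s}.
$$

\subsection{Flags of Surfaces}

\begin{defi}
A \emph{family} $\MMM$ is of one of two kinds.
\begin{itemize}
\item[(a)] $\MMM$ is a component of a stratum of Abelian differentials of genus at least two. We let $H=H^1(S,\Sigma;\RR)$.
\item[(b)] $\MMM$ consists of the orientation double covers of all holomorphic quadratic differentials with simple zeros in a fixed genus $g_0\geq3$. We let $H$ be the anti-invariant part of $H^1(S;\RR)$, which is also that of $H^1(S,\Sigma;\RR)$.
\end{itemize}
The \emph{vertical foliation} of a surface of kind (b) means that of the quadratic differential.
\end{defi}

In both cases $H\otimes\CC$ gives local coordinates on $\MMM$, and null sets refer to Lebesgue measure in these coordinates. Let $H_\ZZ$ be the lattice of integral classes, taken in $H^1(S;\ZZ)$ for kind (b). The space $\overline H=p(H)$ is symplectic, of dimension $2r\geq4$.

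On the unit area locus, fix continuously varying Euclidean norms $\|\cdot\|_X$ on $H$ that are uniformly comparable to the norm $\sup_\alpha|v(\alpha)|/|\omega(\alpha)|$ of \cite{AG}, where $\alpha$ runs over saddle connections. Extend them to be invariant under scaling $X$. Put
$$
\chi_X(v)=\limsup_{t\to\infty}\frac1t\log\|v\|_{g_tX}.
$$
Let $E_X=\mathrm{span}(\lambda,\tau)$ be the tautological plane, and let $W_X=H/E_X$ with the quotient norm. We use the following known facts.

\begin{itemize}
\item[(F1)] On each level of the area, $g_t$ is ergodic for a finite $\SL(2,\RR)$-invariant measure of Lebesgue class. For almost every $X$ the vertical flow is uniquely ergodic and has no saddle connection \cite{Masur,Veech82,Veech86}.

\item[(F2)] The Lyapunov exponents on $H$ are $\pm\theta_j$, each simple, where
$$1=\theta_1>\theta_2>\dots>\theta_r>0,$$
together with $0$, which is carried by $\ker p$. See \cite{Forni,AV} for kind (a) and \cite[Theorem 10.1]{BDGGS} for kind (b).

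\item[(F3)] The function $\chi_X$ is unchanged by lower triangular matrices, by replacing $\omega$ with $\overline\omega$, and along any path with constant real periods. (The length of such a path does not grow under $g_t$; see \cite[Section 5]{AG}.) Such a path also preserves the vertical foliation.

\item[(F4)] The monodromy of $\MMM$ is Zariski dense in $\Sp(\overline H)$ \cite[Corollary 1.7]{Filip}. The algebraic hull of the $\SL(2,\RR)$-action on $H$ contains every automorphism that preserves $E_X$, is the identity on $\ker p$ and is symplectic on $\overline H$ \cite[Theorem 1.2]{EFW}.

\item[(F5)] Suppose the vertical flow of $X$ is uniquely ergodic and has no saddle connection. Consider the marked surfaces in $\MMM$ with the same vertical foliation and real periods as $X$. The imaginary period maps this set homeomorphically onto $\{\tau\in H:\langle p\lambda,p\tau\rangle>0\}$ \cite[Theorem 1.2]{MW}.
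\end{itemize}
For kind (b), (F5) follows from the statement in the ambient stratum, because $\MMM$ is closed and is locally defined by anti-invariance of the periods.

\begin{defi}
The \emph{flag} of $X$ is given by $V_j(X)=\{v:\chi_X(v)\leq-\theta_j\}$. We put $L(X)=p(V_r(X))$. The \emph{deviation line} $\ell(X)$ is the image of $V_2(X)$ in $W_X$.
\end{defi}

By (F2) and Oseledets' theorem, the following hold for almost every $X$. We have $\dim V_j=j$ and $V_1=\RR\lambda$, and $L$ is Lagrangian. The space $\ell$ is a line outside the image of $\ker p$. Growth rates in $W_X$ exist as limits, and the vectors of rate at most zero form the image of $p^{-1}(L)=V_r\oplus\ker p$.

\subsection{Flags of Interval Exchanges}

We refer to \cite{Veech82,Yoccoz} for this material. A Rauzy path $\gamma$ from $\pi$ to $\pi'$ has a matrix $B_\gamma$, the product of its visitation matrices. The path of $(\pi,\lambda)$ begins with $\gamma$ exactly when $\lambda\in B_\gamma\RR^n_+$, and the induced exchange is then $(\pi',B_\gamma^{-1}\lambda)$. A \emph{loop} is a path with $\pi'=\pi$. Every path extends to a loop, and some loop at $\pi$ has a positive matrix.

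Let $\Omega_\pi$ be the antisymmetric matrix for which $\Omega_\pi\lambda$ is the vector of translations. For $\tau$ in an open convex cone $\Theta_\pi$, Veech's construction gives a surface $X(\pi,\lambda,\tau)$. The exchange is the return map of its vertical flow to an initial segment of a horizontal separatrix, and the return times form the positive vector $-\Omega_\pi\tau$. This is a period chart, in which
$$
\ZZ^n=H^1(S,\Sigma;\ZZ),\qquad [\omega]=\lambda+i\tau,\qquad \ker\Omega_\pi=\ker p.
$$
When there is no vertical saddle connection, Rauzy induction visits exactly the shorter initial segments that are \emph{admissible}. This means that the right endpoint is joined to a zero by a vertical segment which does not cross the initial segment \cite{Rauzy,Veech82}.

Since $B_\gamma^*\Omega_\pi B_\gamma=\Omega_{\pi'}$, each path has a \emph{symplectic matrix}
$$
\overline B_\gamma:\RR^n/\ker\Omega_{\pi'}\to\RR^n/\ker\Omega_\pi.
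$$
Two paths with the same endpoints have the same symplectic matrix exactly when they have the same matrix $\Omega_\pi B_\gamma$.

\begin{defi}\label{DEF_FLAG}
Let $T$ have an infinite Rauzy path, and let $\theta_j$ be the exponents of its stratum component. Its \emph{flag} is given by
$$
V_j(T)=\Big\{v\in\RR^n:\limsup_{k\to\infty}\frac{\log\|B_k^{-1}v\|}{\log\|B_k\|}\leq-\theta_j\Big\}.
$$
Its \emph{absolute flag} is defined in $\RR^n/\ker\Omega_\pi$ in the same way, with $\overline B_k^{-1}$ in the numerator.
\end{defi}

For almost every $\lambda$ and every $\tau\in\Theta_\pi$ we have
\begin{equation}\label{EQ_TRANSLATE}
V_j(\pi,\lambda)=V_j\big(X(\pi,\lambda,\tau)\big).
\end{equation}
The absolute flag is then the image of this flag under $p$, and it is Poincar\'e dual to Zorich's flag in homology \cite{Zorich97,Zorich99}.

\section{Main Result}\label{SEC_MAIN}

\subsection{The Deviation Line Along a Horocycle}

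The plane $E_X$ is constant along an $\SL(2,\RR)$-orbit, so all the lines $\ell(h_sX)$ lie in $W_X$. For a subspace $U\subset W_X$ let
$$
D(X,U)=\{s\in\RR:\ell(h_sX)\subset U\}.
$$

\begin{lemm}\label{LEM_NULL}
For almost every $X\in\MMM$, the set $D(X,U)$ is null for every proper subspace $U$.
\end{lemm}

\begin{proof}
The subspaces $U$ for which $D(X,U)$ has density one at $0$ are closed under intersection. Let $U(X)$ be the smallest; it depends measurably on $X$. We have $D(g_tX,U)=e^{2t}D(X,U)$, so $U(g_tX)=U(X)$.

Let $\varphi(X)$ be the measure of $D(X,U(X))\cap[-1,1]$. Then $\varphi(g_tX)\to2$ as $t\to\infty$. The flow preserves a finite measure, so $\varphi=2$ almost everywhere by dominated convergence. Applying this at $g_{-k}X$ for all $k\geq1$ shows that $D(X,U(X))$ has full measure for almost every $X$.

Hence $U(X)$ is the smallest subspace containing $\ell(h_sX)$ for almost every $s$. Almost every $A\in\SL(2,\RR)$ is a lower triangular matrix times some $h_s$. By (F3), $U(X)$ is therefore the smallest subspace containing $\ell(AX)$ for almost every $A$. So it is an $\SL(2,\RR)$-invariant subbundle, and the algebraic hull preserves it. It is not contained in the image of $\ker p$, and the group in (F4) is transitive on the vectors of $W_X$ outside that image. Thus $U(X)=W_X$ almost everywhere.

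By Fubini's theorem, almost every $X$ has $U(h_sX)=W_X$ for almost every $s$. If $D(X,U)$ has positive measure, one of these $s$ is a density point of it. Then $U\supset U(h_sX)=W_X$.
\end{proof}

A line is \emph{$\delta$-far} from a hyperplane if its unit vectors are at distance at least $\delta$ from it. Call $X$ \emph{$\delta$-spread} if, for every hyperplane $U\subset W_X$, the line $\ell(h_sX)$ is $\delta$-far from $U$ for all $s\in[-1,1]$ outside a set of measure less than $1/2$.

Almost every $X$ is $\delta$-spread for some $\delta>0$. Otherwise, take hyperplanes that fail for $\delta=1/k$ and pass to a limit $U$. The points lying in infinitely many of the exceptional sets have measure at least $1/2$ and belong to $D(X,U)$, contrary to Lemma \ref{LEM_NULL}.

We will combine this with a quantitative form of a familiar observation of Furstenberg.

\begin{lemm}\label{LEM_LINEAR}
Let $N:W\to W'$ be an isomorphism of Euclidean spaces. There are hyperplanes $U\subset W$ and $U'\subset W'$ with the following property. If some line $\ell$ is $\delta$-far from $U$ and $N\ell$ is $\delta$-far from $U'$, then $\|N\|\,\|N^{-1}\|\leq\delta^{-2}$.
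\end{lemm}

\begin{proof}
Choose orthonormal bases with $Ne_j=\sigma_je_j'$ and $\sigma_1\geq\dots\geq\sigma_m>0$. Let $U=e_1^\perp$ and $U'=(e_m')^\perp$. A unit vector $u\in\ell$ has $\|Nu\|\geq\delta\sigma_1$, while $Nu$ is within $\sigma_m$ of $U'$. So $\delta\leq\sigma_m/(\delta\sigma_1)$.
\end{proof}

\subsection{Boundary Values of the Period Map}

Let $F(X)\subset\overline H\otimes\CC$ be the space of classes of holomorphic forms that lie in $\overline H\otimes\CC$. It is a complex Lagrangian. Call $X$ \emph{regular} if $L(X)$ is Lagrangian and $g_tX$ returns to a compact set along a sequence $t\to\infty$. Almost every $X$ is regular. Along those return times the Hodge norm of every $u\in L(X)$ tends to zero. In particular $L(X)$ contains no nonzero integral class.

\begin{lemm}\label{LEM_BOUNDARY}
Let $X\in\MMM$ and $X'\in\MMM'$, and let $\overline M:\overline H\to\overline H'$ be a linear isomorphism. Suppose that for a set of $s$ of positive measure, $h_sX$ and $h_sX'$ are regular and $\overline ML(h_sX)=L(h_sX')$. Then $\overline MF(X)=F(X')$.
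\end{lemm}

\begin{proof}
For $z$ in the upper half-plane, let $X_z$ have the form $\operatorname{Re}\omega+z\operatorname{Im}\omega$. This is the Teichm\"uller disc of $X=X_i$, so $F(X_z)$ is holomorphic in $z$. For $z=s+ie^{-2t}$ the surface $X_z$ is $g_th_sX$ up to scale. Write $|\cdot|_z$ for its Hodge norm.

The Hermitian form $i\langle f,\overline f\rangle$ equals $|f|_z^2$ on $F(X_z)$ and is negative definite on $\overline{F(X)}$. So $F(X_z)$ is the graph of a map $Y(z):F(X)\to\overline{F(X)}$. For $e\in F(X)$, the vector $f(z)=e+Y(z)e$ satisfies
$$
0\leq|f(z)|_z^2=|e|_i^2-|Y(z)e|_i^2\leq|e|_i^2.
$$
Thus $f$ is a bounded holomorphic function with values in $\overline H\otimes\CC$. By Fatou's theorem it has a vertical limit $f(s)$ at almost every real $s$.

Let $h_sX$ be regular and $u\in L(h_sX)$. By the Cauchy--Schwarz inequality,
$$
|\langle f(z),u\rangle|\leq|f(z)|_z\,|u|_z\leq|e|_i\,|u|_z.
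$$
The right side tends to zero along a sequence $z=s+iy$ with $y\to0$. So $f(s)$ is orthogonal to the Lagrangian $L(h_sX)$, and therefore lies in $L(h_sX)\otimes\CC$.

Define $f'$ in the same way from $e'\in F(X')$. The bounded holomorphic function $\langle\overline Mf(z),f'(z)\rangle$ has boundary value zero on a set of positive measure. By the F.\ and M.\ Riesz theorem it vanishes identically. At $z=i$ this says that $\overline MF(X)$ is orthogonal to the Lagrangian $F(X')$, so the two are equal.
\end{proof}

The next fact is standard, and we include its short proof.

\begin{lemm}\label{LEM_SCALAR}
For almost every $X\in\MMM$, every rational endomorphism of $\overline H$ that preserves $F(X)$ is a scalar.
\end{lemm}

\begin{proof}
Fix a rational endomorphism $A$. The condition $AF(X)\subset F(X)$ is analytic on the universal cover of $\MMM$, so it holds on a null set or everywhere. In the second case $A$ preserves all images of one $F(X)$ under monodromy. By (F4) it then preserves every complex Lagrangian. Every line is an intersection of Lagrangians, so $A$ is a scalar. There are only countably many $A$.
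\end{proof}

\subsection{Surfaces with the Same Periods}

\begin{prop}\label{PROP_CORE}
Let $\MMM$ and $\MMM'$ be families of the same kind, and let $M:H_\ZZ\to H'_\ZZ$ be an isomorphism. Let $\Lambda,\Theta\subset H$ be open convex sets such that $\Lambda\times\Theta$ parametrizes period charts
$$
X(\lambda,\tau)\in\MMM\quad\mbox{and}\quad X'(\lambda,\tau)\in\MMM',
$$
with periods $\lambda+i\tau$ and $M\lambda+iM\tau$. Then for almost every $(\lambda,\tau)$ such that $MV_2(X)=V_2(X')$, the surface $X'$ is isomorphic to $X$ or $-X$. For kind (b) the isomorphism commutes with the covering involutions.
\end{prop}

\begin{proof}
By (F3) both flags depend only on $\lambda$. So the set in question is a product $Z\times\Theta$, and we may assume that $Z$ has positive measure.

\emph{Step 1: $M$ preserves growth rates modulo the tautological plane.}
Choose $\delta>0$ and compact sets $K$, $K'$ of $\delta$-spread surfaces of unit area in $\MMM$, $\MMM'$, each carrying more than half of the invariant measure. Almost every $(\lambda,\tau)\in Z\times\Theta$ has the following properties.
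\begin{itemize}
\item The set $\{s:\lambda+s\tau\in Z\}$ has density one at $0$.
\item Growth rates in $W_X$ and $W_{X'}$ exist as limits.
\item There are times $t_k\to\infty$ at which both $g_{t_k}X\in K$ and $g_{t_k}X'\in K'$, after scaling to unit area. Indeed, each event has time density greater than $1/2$ by Birkhoff's theorem.
\end{itemize}
Fix such a point. Since $ME_X=E_{X'}$, the map $M$ induces $N:W_X\to W_{X'}$. Let $N_k$ be this map, measured in the norms of $g_{t_k}X$ and $g_{t_k}X'$.

For small $s$ we have $h_sX=X(\lambda+s\tau,\tau)$, and likewise for $X'$. By the first property, the set of $s\in[-1,1]$ with
$$
N\ell(h_sg_{t_k}X)=\ell(h_sg_{t_k}X')
$$
has measure tending to $2$. Take the hyperplanes of Lemma \ref{LEM_LINEAR} for $N_k$. Both surfaces are $\delta$-spread, so for large $k$ some $s$ in this set avoids both exceptional sets. Hence $\|N_k\|\,\|N_k^{-1}\|\leq\delta^{-2}$.

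Next, $|\det N_k|=|\det M|/|\det M|_{E_X}|$ in these norms. The numerator is bounded above and below, since $M$ maps lattice onto lattice and the surfaces stay in compact sets. So is the denominator, since $M$ maps the real and imaginary periods of $g_{t_k}X$ to those of $g_{t_k}X'$. Therefore $N_k$ and $N_k^{-1}$ are bounded, and $N$ preserves growth rates.

\emph{Step 2: $M$ preserves the Lagrangians.}
Apply Step 1 to the vectors of rate at most zero. Since $p'M\lambda\in L'$, we get
\begin{equation}\label{EQ_MOD}
p'M\big(p^{-1}L\big)\subset L'+\RR\,p'M\tau,
\end{equation}
where $L=L(X)$ and $L'=L(X')$ depend only on $\lambda$. For almost every $\lambda\in Z$ this holds for almost every $\tau\in\Theta$. If the left side contained some $u\notin L'$, then $p'M\tau\in L'+\RR u$ for almost every $\tau$. This is impossible, because $r'+1<2r'$. So $M(p^{-1}L)\subset p'^{-1}L'$, and by symmetry equality holds.

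The integral classes in $p^{-1}L$ span $\ker p$, because $L$ contains no nonzero integral class. The same holds for $X'$, so $M\ker p=\ker p'$. Thus $M$ induces an isomorphism $\overline M:\overline H\to\overline H'$ of integral lattices, and $\overline ML=L'$ for almost every $\lambda\in Z$.

\emph{Step 3: the surfaces are isomorphic.}
By Step 2 and Fubini's theorem, Lemma \ref{LEM_BOUNDARY} applies at almost every point of $Z\times\Theta$. So $\overline MF(X)=F(X')$. We may assume that Lemma \ref{LEM_SCALAR} holds at $X$. Write
$$
\langle\overline Mu,\overline Mv\rangle=\langle Au,v\rangle
$$
with $A$ rational. This form vanishes on $F(X)$, so $A$ preserves $F(X)$ and is a scalar $c$. Positivity of $i\langle f,\overline f\rangle$ on $F(X)$ and $F(X')$ gives $c>0$. The two lattices have the same kind and rank, hence the same discriminant, so $c=1$.

For kind (a), the polarized Jacobians are therefore isomorphic, and Torelli's theorem gives a biholomorphism $\psi:X'\to X$. For kind (b), the polarized Prym varieties are isomorphic. A double cover of a curve of positive genus with at least six branch points is determined by its polarized Prym variety \cite{NO}. Our covers have $4g_0-4\geq8$ branch points, so we again obtain $\psi$, commuting with the involutions.

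In both cases $(\psi^*)^{-1}\overline M$ is a lattice automorphism that preserves $F(X)$. By Lemma \ref{LEM_SCALAR} it is $\pm1$. So the holomorphic forms $\psi^*\omega$ and $\pm\omega'$ are cohomologous, and hence equal.
\end{proof}

\subsection{Main Theorem and Proof}

\begin{theo}\label{THM_MAIN}
Almost every $X\in\MMM$ has the following property. Let $X'$ be any surface in a family of the same kind. The vertical foliations of $X$ and $X'$ are homeomorphic, up to scaling the measure, if and only if some isomorphism $M:H_\ZZ\to H'_\ZZ$ satisfies $M\lambda\in\RR\lambda'$ and $MV_2(X)=V_2(X')$.
\end{theo}

\begin{proof}
Cover every family by countably many period charts that are products of open convex sets. There are countably many triples consisting of a chart of $\MMM$, a chart of a family of the same kind, and an isomorphism $M$ of their lattices. For each triple, discard the surfaces $X$ in the first chart for which one of the following holds:
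\begin{enumerate}
\item $X$ is in the exceptional set of Proposition \ref{PROP_CORE}, applied to the common domain of the two charts;
\item $M\lambda$ is the real period of a surface in the second chart that fails the hypothesis of (F5);
\item $\langle p'M\lambda,p'M\tau\rangle=0$.
\end{enumerate}
Each of these sets is null; for the second we use (F1) and the fact that in a product chart the hypothesis depends only on the real period. Let $X$ be a remaining surface.

Suppose $X'$ and $M$ are given. After scaling $X'$ and changing the sign of $M$, we have $M\lambda=\lambda'$. Replacing $\omega'$ by $\overline{\omega'}$ reverses the intersection form and preserves $\lambda'$, the flag and the foliation. So by (3) we may assume $\langle p'M\lambda,p'M\tau\rangle>0$. By (2) and (F5), a path with constant real periods joins $X'$ to a surface $X''$ with periods $M\lambda+iM\tau$. By (F3), $X''$ has the same flag and vertical foliation as $X'$. The pair $(X,X'')$ belongs to one of our triples, so $X''\cong\pm X$ by (1).

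Conversely, use a homeomorphism of the foliations to transport the structure of $X$ to the surface underlying $X'$, lifting it to the double covers for kind (b). After scaling, and changing the signs of the real and imaginary parts if needed, we obtain a marked surface with the vertical foliation and real periods of $X'$. By (F5) and (F3) its flag is that of $X'$. So the map induced on cohomology is the required $M$.
\end{proof}

\begin{coro}\label{COR_IET}
Main Theorem \ref{MAIN1} holds.
\end{coro}

\begin{proof}
There are countably many pairs $(\pi',M)$. So for almost every $\lambda$, each exchange $(\pi',\lambda')$ with $\lambda'$ proportional to some $M\lambda$ has an infinite Rauzy path and satisfies \eqref{EQ_TRANSLATE}. This includes every exchange equivalent to $T$. For almost every $\lambda$ there is also $\tau\in\Theta_\pi$ such that Theorem \ref{THM_MAIN} holds for $X(\pi,\lambda,\tau)$. Apply it with $X'$ any suspension of $T'$.
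\end{proof}

A measured foliation $\FFF$ is \emph{maximal} if it has only three-pronged singularities and no saddle connection. In genus at least three it is then the vertical foliation of a surface of kind (b). This gives it a lattice $H_\ZZ(\FFF)$, the line $V_1(\FFF)$ spanned by its transverse measure, and a subspace $V_2(\FFF)$.

\begin{coro}\label{COR_MF}
On a closed surface of genus at least three, Thurston almost every measured foliation $\FFF$ has the following property. A maximal foliation $\FFF'$ lies in the projective orbit of $\FFF$ under the extended mapping class group if and only if some isomorphism $H_\ZZ(\FFF)\to H_\ZZ(\FFF')$ takes $V_1(\FFF)$ to $V_1(\FFF')$ and $V_2(\FFF)$ to $V_2(\FFF')$.
\end{coro}

\begin{proof}
In a product chart of kind (b), the real periods are local coordinates on measured foliations, and Thurston measure is Lebesgue measure in them. Apply Theorem \ref{THM_MAIN} and Fubini's theorem.
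\end{proof}

\section{Sharpness of Theorem \ref{THM_MAIN}}\label{SEC_SHARP}

First, the plane $V_2$ cannot be omitted. Take a positive $M\in\GL(n,\ZZ)$ with $M^*\Omega_\pi M\neq\pm\Omega_\pi$. An equivalence from $(\pi,\lambda)$ to $(\pi,M\lambda)$ gives $N\in\GL(n,\ZZ)$ with $N^*\Omega_\pi N=\pm\Omega_\pi$ and $N\lambda\in\RR M\lambda$. Then $\lambda$ is an eigenvector of the nonscalar matrix $M^{-1}N$, which happens only on a null set.

We now turn to absolute cohomology. If $|\Sigma|=1$ then $\ker\Omega_\pi=0$, so the absolute flag is the flag and $\overline B_\gamma=B_\gamma$. Distinct loops have distinct matrices, because their cones $B_\gamma\RR^n_+$ are disjoint or strictly nested. With Corollary \ref{COR_IET}, this proves the first half of Main Theorem \ref{MAIN2}. The rest of this section proves the second half.

\begin{theo}\label{THM_SHARP}
Suppose the suspension of $\pi$ has at least two singularities.
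\begin{enumerate}
\item There are loops $\gamma_0,\gamma_1$ at $\pi$, neither an initial segment of the other, with $\overline B_{\gamma_0}=\overline B_{\gamma_1}$.
\item For almost every $\lambda$ there are continuum many pairwise inequivalent exchanges $(\pi,\lambda')$ with the same translation vector and absolute flag as $(\pi,\lambda)$. Their Rauzy paths and that of $(\pi,\lambda)$ can be cut into loops so that all give the same sequence of symplectic matrices.
\end{enumerate}
\end{theo}

\subsection{Bigons}

For $u\in\ker p\otimes\CC$, we write $X+u$ for the endpoint of the path from $X$ in its stratum with periods $[\omega]+xu$, $0\leq x\leq1$, when this path exists. The path moves the singularities and keeps the absolute periods fixed. We carry homology and horizontal separatrices along it. In this subsection $\Sigma$ may contain marked regular points.

\begin{defi}
A surface $X$ \emph{starts a bigon} if there are real $v,w\in\ker p$ with $v\neq0$, and an isomorphism of translation surfaces
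$$
\psi:X+v\to X+iw,
$$
which preserves every horizontal separatrix and is the identity on $H_1(S;\ZZ)$.
\end{defi}

\begin{lemm}\label{LEM_BASE}
For $g\geq2$ some surface in $\HHH^{hyp}(g-1,g-1)$ starts a bigon. So does some torus with two marked points.
\end{lemm}

\begin{proof}
Let $g\geq1$. Take horizontal cylinders $C_j$, $j\in\ZZ/g$, of height $1$ and circumference $2$. Glue them along unit segments $a_j,b_j$, oriented to the right, so that
$$
\mbox{the bottom of $C_j$ reads $a_jb_j$,}\qquad\mbox{the top of $C_j$ reads $b_{-j}a_{1-j}$.}
$$
The resulting surface $X_0$ has two vertices $P$ and $Q$, each of angle $2\pi g$. Each $a_j$ runs from $P$ to $Q$, and each $b_j$ from $Q$ to $P$.

Rotating each cylinder by a half turn, with $a_j\mapsto a_{1-j}$ and $b_j\mapsto b_{-j}$, defines an involution that exchanges $P$ and $Q$. It fixes two points in each cylinder and the midpoints of exactly two segments, so it has $2g+2$ fixed points. Thus $X_0\in\HHH^{hyp}(g-1,g-1)$ for $g\geq2$. For $g=1$ it is a torus.

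Let $\rho\in\ker p$ take the value $1$ on arcs from $P$ to $Q$, and put $X_z=X_0+z\rho$ for small $z$. For $z=iy$ with $y\neq0$, the cylinders $C_j$ persist with height $1-|y|$. The remaining horizontal leaves run between the levels of $P$ and $Q$.
\begin{itemize}
\item If $y>0$, they pass above $P$ and below $Q$. So they follow the segments in the order $b_j,a_j,b_{j-1},a_{j-1},\dots$
\item If $y<0$, they pass below $P$ and above $Q$. So they follow the order $a_j,b_j,a_{j+1},b_{j+1},\dots$
\end{itemize}
In each case they form a single cylinder $C$ of height $|y|$ and circumference $2g$. Its core has the same homology class $c=\sum_j(a_j+b_j)$ in both cases. If $c_j$ is the class of the core of $C_j$, then $c=\sum_jc_j$.

For $y>0$ the cylinder $C$ has $P$ on its bottom and $Q$ on its top, while each $C_j$ has $Q$ on its bottom and $P$ on its top. For $y<0$ these positions are all reversed. By changing heights and twists we extend $X_z$ to the two strips $0<|\operatorname{Im}z|<1$.

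In the upper strip, adding $2g$ to $z$ twists $C$ by one full turn and each $C_j$ by $-g$ full turns. In the lower strip the signs are opposite. So in each strip there is an isomorphism $X_{z+2g}\to X_z$ which preserves the separatrices. If $D$ denotes the action of a Dehn twist on $H_1(S;\ZZ)$, these isomorphisms act by
\begin{equation}\label{EQ_TWISTS}
D_c\prod_jD_{c_j}^{-g}\quad\mbox{(upper strip)},\qquad
D_c^{-1}\prod_jD_{c_j}^{g}\quad\mbox{(lower strip)}.
\end{equation}
All these twists commute, so the two maps in \eqref{EQ_TWISTS} are inverse to each other.

Now consider two straight paths of parameters through $0$: one from $i/2$ to $-i/2$, and one from $-2g+i/2$ to $2g-i/2$. We have isomorphisms
$$
X_{i/2}\to X_{-2g+i/2}\quad\mbox{and}\quad X_{2g-i/2}\to X_{-i/2}.
$$
For $X=X_{i/2}$ they combine to give an isomorphism $X+(4g-i)\rho\to X-i\rho$. It preserves the separatrices, and it is the identity on homology by \eqref{EQ_TWISTS}. Finally apply the shear $(x,y)\mapsto(x,y+x/(4g))$. The image of $X$ starts a bigon with $v=4g\rho$ and $w=-\rho$.
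\end{proof}

We use the following facts from \cite[Theorems 1 and 2, Section 4.2]{KZ}. Among strata with at least two zeros, only $\HHH(g-1,g-1)$ has a hyperelliptic component, and there the involution exchanges the zeros. Apart from this component a stratum has at most one, unless $g\geq4$ and all orders are even. In that case it has two, distinguished by spin parity.

There are also two surgeries which alter a surface only in an arbitrarily small disc about a point of $\Sigma$. \emph{Breaking up a zero} splits its order in any prescribed way, and preserves parity when all orders stay even. \emph{Bubbling a handle} raises the order by two. When all orders are even and the chosen one is positive, it can produce either parity.

\begin{prop}\label{PROP_BIGON}
In every stratum component with at least two zeros, the surfaces that start a bigon form a nonempty open set.
\end{prop}

\begin{proof}
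Both surgeries preserve bigons. Along the two paths of a bigon, discs of a fixed small radius about $\Sigma$ are disjoint standard cones, identified by means of the separatrices. Perform the same surgery in these discs on every surface of both paths. The new paths again move the singularities horizontally and vertically. The isomorphism $\psi$ is the identity on the discs, so it extends by the identity on the inserted pieces. The new homology is the sum of the old homology and that of the pieces, so the extension acts trivially on it.

The hyperelliptic components are covered by Lemma \ref{LEM_BASE}. Consider any other component of $\HHH(m_1,m_2)$. If the orders are odd, start from the bigon in $\HHH(1,1)$. If they are even, start from the torus. Bubble handles until the orders are $m_1$ and $m_2$. Take the last handle much smaller than the rest of the surface. Then no isometry exchanges the zeros, so we are not in the hyperelliptic component. If the orders are even and $g\geq4$, one of them is at least four. Bubbling there last gives either parity. So every component with two zeros is reached.

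For $\HHH(m_1,\dots,m_k)$ with $k\geq3$, break up the second zero of a bigon in $\HHH(m_1,m_2+\dots+m_k)$. When there are two components, choose that bigon to have the required parity.

For openness, note that $\psi^*$ is the identity on $\ker p$ and on $H/\ker p$. So $\psi^*=\mathrm{id}+\phi$ with $\phi:H\to\ker p$, and comparing periods gives $v=\phi(\lambda)$ and $w=-\phi(\tau)$. For $X_1$ near $X$, define $v_1$ and $w_1$ by the same formulas. Both paths persist. The marked surfaces $X_1+v_1$ and $\psi^*(X_1+iw_1)$ are close to $X+v$ and have equal periods, so they coincide.
\end{proof}

\subsection{From Bigons to Rauzy Loops}

\begin{proof}[Proof of Theorem \ref{THM_SHARP}]
(1) By Proposition \ref{PROP_BIGON} and (F1), the component of $\pi$ contains a surface which starts a bigon, has rationally independent real periods, and has a backward orbit dense in its area level. This orbit visits a fixed compact part of the chart $X(\pi,\cdot,\cdot)$ at times $-t\to-\infty$. Applying $g_{-t}$ to the bigon replaces $v$ by $e^{-t}v$. The coordinates of $v$ in the chart stay bounded, being differences of values of a fixed function on $\Sigma$. So, taking $t$ large and renaming, we have a bigon with
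$$
X=X(\pi,\lambda,\tau)\quad\mbox{and}\quad X+v=X(\pi,\lambda+v,\tau).
$$

The real periods are constant from $X$ to $X+iw$. So the vertical foliation is unchanged, together with its transversal given by a short initial segment of the chosen separatrix. Since $\psi$ preserves this separatrix, $X$ and $X+v$ have the same short admissible segments and the same return maps to them. There are no vertical saddle connections. Hence Rauzy induction takes $(\pi,\lambda)$ and $(\pi,\lambda+v)$ to a common exchange $(\pi',\mu)$. Call the two paths $\gamma_0$ and $\gamma_1$. Then
$$
(B_{\gamma_1}-B_{\gamma_0})\mu=v\neq0
\quad\mbox{and}\quad
\Omega_\pi(B_{\gamma_1}-B_{\gamma_0})\mu=0.
$$
The first equation gives $B_{\gamma_0}\neq B_{\gamma_1}$. The coordinates of $\mu=B_{\gamma_0}^{-1}\lambda$ are rationally independent, so the second gives $\Omega_\pi B_{\gamma_0}=\Omega_\pi B_{\gamma_1}$. Append the same path from $\pi'$ to $\pi$ to both. We obtain distinct loops with the same symplectic matrix.

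Let $\eta=-\Omega_\pi\tau$, a positive vector. The vector $B_\gamma^*\eta$ depends only on $\Omega_\pi B_\gamma$, and the sum of its entries increases strictly along a path. So neither loop is an initial segment of the other.

(2) Let $\gamma_+$ be a loop at $\pi$ with positive matrix. Rauzy induction is conservative and ergodic \cite{Veech82}, so for almost every $\lambda$ the path of $(\pi,\lambda)$ contains infinitely many disjoint copies of $\gamma_+\gamma_0$. For a sequence $\epsilon$ of zeros and ones, replace the $j$th copy by $\gamma_+\gamma_{\epsilon_j}$. By (1), distinct sequences give distinct paths. Each contains $\gamma_+$ infinitely often, so its cones shrink to a single positive ray $\RR_+\lambda^\epsilon$. It is therefore the Rauzy path of $(\pi,\lambda^\epsilon)$, and these rays are distinct.

Cut every path at the two ends of each replaced loop. The resulting sequence of symplectic matrices does not depend on $\epsilon$. At corresponding times $k,k'$ outside the replaced loops we have
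\begin{equation}\label{EQ_MATCH}
\Omega_\pi B^\epsilon_{k'}=\Omega_\pi B_k.
\end{equation}
So $\Omega_\pi\lambda^\epsilon$ lies in each cone $\Omega_\pi B_k\RR^n_+$. These cones shrink to the ray of $\Omega_\pi\lambda\neq0$. After scaling, $\Omega_\pi\lambda^\epsilon=\Omega_\pi\lambda$.

By \eqref{EQ_MATCH} we also have $(B^\epsilon_{k'})^*\eta=B_k^*\eta$. Since $\eta$ is positive, $\|B^\epsilon_{k'}\|$ and $\|B_k\|$ are uniformly comparable. Every other time is within a bounded number of steps of such a time. Hence the upper limits in Definition \ref{DEF_FLAG} agree, and all these exchanges have the same absolute flag.

Finally, equivalent exchanges have length vectors in the same projective $\GL(n,\ZZ)$-orbit. So each class contains only countably many of the $\lambda^\epsilon$, and continuum many classes occur.
\end{proof}

\begin{coro}\label{COR_PA}
For each stratum component with at least two zeros there are $c,C>0$ with the following property. For every $m\geq1$ the component carries at least $c\,2^m/m$ pairwise nonconjugate pseudo-Anosov maps which have the same action on $H_1(S;\ZZ)$ and stretch factor at most $e^{Cm}$.
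\end{coro}

\begin{proof}
The $2^m$ loops $\gamma_+\gamma_{\epsilon_1}\cdots\gamma_{\epsilon_m}$ have length $O(m)$, positive matrices and one symplectic matrix. Veech's construction \cite{Veech82} turns them into pseudo-Anosov maps with the same homological action. A conjugacy class determines its invariant surface up to sign, scale and $g_t$. With one of boundedly many horizontal separatrices, it then determines the loop up to cyclic rotation. So each class comes from $O(m)$ of the loops.
\end{proof}

\section{Conclusions}

For almost every exchange, the first two steps of the flag form a complete invariant, and they may be taken in absolute homology exactly when there is one singularity. Unlike the theorems of \cite{Veech10,Fick17,Fick22}, Main Theorem \ref{MAIN1} leaves out a null set, and unlike \cite{Fick22} it gives no algorithm. We do not know which self-similar exchanges are determined by their flags. We also do not know whether the subspace $V_g$ alone, without the line $V_1$, determines a typical exchange.

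\end{document}
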